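\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ph}{\Psi_{\hbar}}

\title{{\bf A short proof of the deformation theorem for infinitesimal braidings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Esposito, Rivezzi, Schnitzer and Weber showed that a Drinfeld associator deforms every Cartier category, symmetric or not, into a braided monoidal category. We give a short proof of their theorem. The idea is to treat the sum of all chords as zero, which allows one chord to be eliminated. In the pentagon this removes all but one of the four-strand computations. In the hexagons it removes the need for the Cartier condition. The same formulas therefore deform every pre-Cartier category, a case which those authors left open.
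\end{abstract}

\tableofcontents

\section{Introduction}

This note is about extending first-order deformations of braidings to all orders. A first-order deformation of the braiding $\sigma$ of a linear monoidal category is described by an \emph{infinitesimal braiding} $t\colon\ten\Rightarrow\ten$. In the terminology of \cite{ABSW}, a braided monoidal category with such a $t$ is \emph{pre-Cartier}, and it is \emph{Cartier} if
\begin{equation}\label{eq:cartier}
\sigma_{X,Y}\circ t_{X,Y}=t_{Y,X}\circ\sigma_{X,Y}
\end{equation}
for all objects $X,Y$. Building on work of Drinfeld \cite{DrGal,DrQH}, Cartier \cite{Car} proved that a \emph{symmetric} category of the latter kind is deformed into a braided one by the braiding $\sigma\circ e^{\hbar t/2}$ together with an associativity constraint made from a Drinfeld associator; see also \cite[XX.6]{Kassel}.

\vspace{0.3cm}
\noindent
The main result of Esposito, Rivezzi, Schnitzer and Weber \cite[Theorem 4.9]{ERSW} removes the symmetry assumption. Their proof, the only one we know, constructs six endomorphisms $t^{ij}$ of a fourfold tensor product, which one pictures as chords between four strands. It compares the different ways of braiding a chord into position and then verifies the infinitesimal braid relations case by case \cite[Section 4.1]{ERSW}. Most of this work concerns $t^{14}$. The two hexagons are then checked separately by means of \eqref{eq:cartier}.

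\vspace{0.3cm}
\noindent
We shorten the proof by treating the sum of all chords as zero.
\begin{enumerate}
\item[i.)] The chord $t^{14}$ does not occur in the pentagon equation, so there is no need to construct it in the category. We put in its place \emph{minus the sum of the other five chords}, and all relations involving it follow formally from the remaining ones (Lemma \ref{lem:five}).
\item[ii.)] On three strands, the sum of the chords is invisible to an associator. Inside the associator, the chord joining two crossing strands can thus be traded for the other two, which the crossing merely interchanges. One computation then gives both hexagons.
\end{enumerate}
The second step makes no use of \eqref{eq:cartier}, so the theorem holds for \emph{all} pre-Cartier categories. In \cite{ERSW} this was proved only when \eqref{eq:cartier} holds or $[t\ten\id,\id\ten t]=0$. The general case was left for future work there, with the expectation that the exponential formula would not suffice.

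\vspace{0.3cm}
\noindent
\emph{Ideas taken from earlier work.} The formulas for the deformation are those of Drinfeld and Cartier. The three-strand Lemma \ref{lem:three} is a compact form of \cite[Lemma 4.4]{ERSW} and of the first part of \cite[Proposition 4.8]{ERSW}; its bialgebra precursor is \cite[Theorem 2.21]{ABSW}. Our one remaining four-strand computation, $[t^{13},t^{24}]=0$, also comes from \cite{ERSW}. Both are proved below. Working modulo the sum of all chords is a classical device in the theory of associators, where it leads to the sphere braid Lie algebra; see \cite{DrGal,Ihara} and \cite[Lemma 5]{Furusho}. What we add is its use in i.) and ii.).

\vspace{0.3cm}
\noindent
\emph{Structure of the paper.} Section \ref{sec:prelim} contains the definitions. Two lemmas are proved in Section \ref{sec:lemmas} and the deformation theorem in Section \ref{sec:theorem}. Section \ref{sec:algebra} translates the result to quasi-bialgebras.

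\subsubsection*{Conventions and notations}

The ground field $\Bbbk$ has characteristic zero. Categories are $\Bbbk$-linear, with bilinear tensor product. We write $\cC[[\hbar]]$ for the category with the objects of $\cC$ and morphism spaces $\mathrm{Hom}_\cC(X,Y)[[\hbar]]$. Composition and tensor product are extended to it $\hbar$-adically.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pre-Cartier categories}

Let $(\cC,\ten,I,a,\ell,r,\sigma)$ be a braided monoidal category \cite{JS}. By Mac Lane's coherence theorem, identities between morphisms may be stated and checked as if $\cC$ were strict. We therefore omit the undeformed constraints $a,\ell,r$, except in the statement of Theorem \ref{thm:main}.

\noindent
On threefold tensor products we use the abbreviations
\[
b_1=\sigma\ten\id,\qquad b_2=\id\ten\sigma,\qquad t_1=t\ten\id,\qquad t_2=\id\ten t,
\]
where $t\colon\ten\Rightarrow\ten$ is a natural transformation. In a composite, the objects labelling each factor are determined by the source. Formally, for three fixed objects these are elements of the algebra of $6\times6$ matrices of morphisms between the six orderings of their tensor product. With source $X\ten Y\ten Z$, the hexagon axioms of $\cC$ say that
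\begin{equation}\label{eq:sigma}
\sigma_{X,Y\ten Z}=b_2b_1,\qquad\qquad \sigma_{X\ten Y,Z}=b_1b_2 .
\end{equation}

\begin{definition}[\cite{ABSW,ERSW}]
A \textbf{pre-Cartier category} is a braided monoidal category with a natural transformation $t\colon\ten\Rightarrow\ten$ such that
\begin{equation}\label{eq:t}
t_{X,Y\ten Z}=t_1+b_1^{-1}t_2b_1,\qquad\qquad t_{X\ten Y,Z}=t_2+b_2^{-1}t_1b_2
\end{equation}
for all objects $X,Y,Z$. It is a \textbf{Cartier category} if it also satisfies \eqref{eq:cartier}.
\end{definition}

\subsection{Drinfeld associators}

Call a triple of elements of an algebra \textbf{balanced} if its sum commutes with each of the three. It suffices to check this for two of them, since the sum commutes with itself. Elements $A^{ij}=A^{ji}$, where $1\le i\ne j\le4$, satisfy the \textbf{infinitesimal braid relations} if
\[
[A^{ij},A^{ik}+A^{jk}]=0,\qquad [A^{ij},A^{kl}]=0\qquad\text{whenever }\{i,j,k,l\}=\{1,2,3,4\}.
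\]
The relations of the first kind say that all triples $(A^{ij},A^{ik},A^{jk})$ are balanced. For $\Psi\in\Bbbk\langle\langle A,B\rangle\rangle$ and elements $x,y$ of an algebra we write
\[
\Ph(x,y):=\Psi(\hbar x,\hbar y),\qquad\qquad q^{x}:=e^{\hbar x/2}.
\]

\begin{definition}[\cite{DrGal}]
A \textbf{Drinfeld associator} is a group-like series $\Psi\in\Bbbk\langle\langle A,B\rangle\rangle$ such that $\Psi(B,A)=\Psi(A,B)^{-1}$ and the following hold in every algebra.
\begin{enumerate}
\item[i.)] Every solution of the infinitesimal braid relations satisfies the \textbf{pentagon equation}
\begin{equation}\label{eq:pentagon}
\begin{split}
&\Ph(A^{23},A^{34})\,\Ph(A^{12}+A^{13},A^{24}+A^{34})\,\Ph(A^{12},A^{23})\\
&\qquad=\Ph(A^{12},A^{23}+A^{24})\,\Ph(A^{13}+A^{23},A^{34}).
\end{split}
\end{equation}
\item[ii.)] Every balanced triple $(x,y,z)$ satisfies the \textbf{hexagon equation}
\[
q^{x+y+z}=q^{x}\,\Ph(z,x)\,q^{z}\,\Ph(y,z)\,q^{y}\,\Ph(x,y).
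\]
\end{enumerate}
\end{definition}

\noindent
Since $x$ commutes with $y+z$, the hexagon equation can be rearranged as
\begin{equation}\label{eq:hexagon}
\Ph(x,z)\,q^{y+z}\,\Ph(y,x)=q^{z}\,\Ph(y,z)\,q^{y}.
\end{equation}
The following fact is standard, see e.g.\ the proof of \cite[Lemma 5]{Furusho}.

\begin{lemma}\label{lem:central}
If $[x,y]=0$, then $\Ph(x,y)=1$. If $(x,y,z)$ is balanced, then
\[
\Ph(x,y)=\Ph(-y-z,y)=\Ph(x,-x-z).
\]
\end{lemma}
\begin{proof}
As $\Psi$ is group-like, $\log\Psi$ is a Lie series. Let $\alpha A+\beta B$ be its linear part. For arbitrary scalars $A^{ij}$, the first order of \eqref{eq:pentagon} gives $\alpha A^{12}+\beta A^{34}=0$, so $\alpha=\beta=0$. Thus $\log\Psi$ consists of iterated commutators of length at least two. These vanish on commuting arguments. They are also unchanged if we subtract from one argument an element commuting with both, such as $x+y+z$.
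\end{proof}

\section{Deforming pre-Cartier categories}

\subsection{Chords on three and four strands}\label{sec:lemmas}

The first lemma describes the chord $u$ joining the outer two of three strands.

\begin{lemma}\label{lem:three}
In a pre-Cartier category put $u:=b_1^{-1}t_2b_1$. Then
\begin{equation}\label{eq:swap}
t_2b_1=b_1u,\qquad ub_1=b_1t_2,\qquad\qquad t_1b_2=b_2u,\qquad ub_2=b_2t_1.
\end{equation}
Moreover $t_{X,Y\ten Z}=t_1+u$ and $t_{X\ten Y,Z}=t_2+u$, and the triple $(t_1,t_2,u)$ is balanced.
\end{lemma}
\begin{proof}
Put $v:=b_2^{-1}t_1b_2$. Naturality of the braidings \eqref{eq:sigma} gives $b_1b_2t_1=t_2b_1b_2$ and $b_2b_1t_2=t_1b_2b_1$, that is,
\[
b_2^{-1}ub_2=t_1,\qquad\qquad b_1^{-1}vb_1=t_2.
\]
By \eqref{eq:t} and naturality of $t$, the element $t_1+u$ commutes with $b_2$ and $t_2$, and $t_2+v$ commutes with $t_1$. Hence $t_1+u=b_2^{-1}(t_1+u)b_2=v+t_1$. So $u=v$, and all assertions follow.
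\end{proof}

\noindent
The second lemma shows that five chords are enough for the pentagon.

\begin{lemma}\label{lem:five}
Let $A^{12},A^{13},A^{23},A^{24},A^{34}$ be elements of an algebra. Assume that $(A^{12},A^{13},A^{23})$ and $(A^{23},A^{24},A^{34})$ are balanced and that $[A^{12},A^{34}]=[A^{13},A^{24}]=0$. Then \eqref{eq:pentagon} holds.
\end{lemma}
\begin{proof}
Set $A^{14}:=-(A^{12}+A^{13}+A^{23}+A^{24}+A^{34})$ and $A^{ji}:=A^{ij}$. It suffices to verify the infinitesimal braid relations. The six elements add up to zero, so for $\{i,j,k,l\}=\{1,2,3,4\}$ we have
\[
[A^{ij},A^{ik}+A^{jk}]+[A^{ij},A^{il}+A^{jl}]+[A^{ij},A^{kl}]=0 .
\]
Suppose that $\{i,j\}\neq\{1,4\}$. Then two of these commutators vanish by hypothesis: the first two if $\{i,j\}=\{2,3\}$, and otherwise the last and one of the first two. Hence all three vanish. This gives every relation of the second kind. It also shows that the sum of each triple $(A^{ij},A^{ik},A^{jk})$ commutes with at least two of its members, so each of these triples is balanced.
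\end{proof}

\subsection{The deformation theorem}\label{sec:theorem}

For Cartier categories the following statement is \cite[Theorem 4.9]{ERSW}.

\begin{theorem}\label{thm:main}
Let $(\cC,\ten,I,a,\ell,r,\sigma,t)$ be a pre-Cartier category and $\Psi$ a Drinfeld associator. Define
\begin{align*}
a^\Psi_{X,Y,Z}&:=a_{X,Y,Z}\circ\Psi\big(\hbar\,t_{X,Y}\ten\id_Z,\ \hbar\,a_{X,Y,Z}^{-1}\circ(\id_X\ten t_{Y,Z})\circ a_{X,Y,Z}\big),\\
\sigma^\Psi_{X,Y}&:=\sigma_{X,Y}\circ e^{\frac\hbar2t_{X,Y}}.
\end{align*}
Then $(\cC[[\hbar]],\ten,I,a^\Psi,\ell,r,\sigma^\Psi)$ is a braided monoidal category which reduces to $\cC$ modulo $\hbar$.
\end{theorem}
\begin{proof}
In the abbreviated notation, $a^\Psi=\Ph(t_1,t_2)$ and $\sigma^\Psi=\sigma q^{t}$. Both are natural. They reduce to $a$ and $\sigma$ modulo $\hbar$, hence are invertible.
\begin{itemize}
\item \textbf{Triangle.} As $\sigma_{X,I}=\id$, the first identity in \eqref{eq:t} with $Y=Z=I$ reads $t_{X,I}=2t_{X,I}$. So $t_{X,I}=0$, and $a^\Psi_{X,I,Y}$ is undeformed by Lemma \ref{lem:central}.

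\item \textbf{Pentagon.} On $X\ten Y\ten Z\ten W$ put
\[
A^{12}=t_1\ten\id_W,\quad A^{13}=u\ten\id_W,\quad A^{23}=t_2\ten\id_W=\id_X\ten t_1,\quad A^{24}=\id_X\ten u,\quad A^{34}=\id_X\ten t_2 .
\]
By Lemma \ref{lem:three}, the five factors in the pentagon axiom
\[
(\id_X\ten a^\Psi_{Y,Z,W})\;a^\Psi_{X,Y\ten Z,W}\;(a^\Psi_{X,Y,Z}\ten\id_W)=a^\Psi_{X,Y,Z\ten W}\;a^\Psi_{X\ten Y,Z,W}
\]
are, in order, the five factors in \eqref{eq:pentagon}, and $(A^{12},A^{13},A^{23})$ and $(A^{23},A^{24},A^{34})$ are balanced. Clearly $A^{12}$ and $A^{34}$ commute. With $c=\id_X\ten\sigma_{Y,Z}\ten\id_W$, the identities \eqref{eq:swap} give
\[
A^{13}=c^{-1}(t_{X,Z}\ten\id_{Y\ten W})\,c,\qquad\qquad A^{24}=c^{-1}(\id_{X\ten Z}\ten t_{Y,W})\,c,
\]
so these commute as well. Now Lemma \ref{lem:five} applies.

\item \textbf{Hexagons.} By \eqref{eq:sigma} and Lemma \ref{lem:three}, the first hexagon axiom
\[
a^\Psi_{Y,Z,X}\;\sigma^\Psi_{X,Y\ten Z}\;a^\Psi_{X,Y,Z}=(\id_Y\ten\sigma^\Psi_{X,Z})\;a^\Psi_{Y,X,Z}\;(\sigma^\Psi_{X,Y}\ten\id_Z)
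\]
is the identity
\begin{equation}\label{eq:goal}
\Ph(t_1,t_2)\,b_2b_1\,q^{t_1+u}\,\Ph(t_1,t_2)=b_2\,q^{t_2}\,\Ph(t_1,t_2)\,b_1\,q^{t_1}.
\end{equation}
To move $b_i$ past the associator, eliminate $t_i$ by Lemma \ref{lem:central} and apply \eqref{eq:swap}:
\begin{equation}\label{eq:move}
\begin{split}
\Ph(t_1,t_2)\,b_1&=\Ph(-t_2-u,t_2)\,b_1=b_1\,\Ph(-u-t_2,u)=b_1\,\Ph(t_1,u),\\
\Ph(t_1,t_2)\,b_2&=\Ph(t_1,-t_1-u)\,b_2=b_2\,\Ph(u,-u-t_1)=b_2\,\Ph(u,t_2).
\end{split}
\end{equation}
Together with $\Ph(u,t_2)\,b_1=b_1\Ph(t_2,u)$ and $q^{t_2}b_1=b_1q^{u}$, which come from \eqref{eq:swap}, this turns \eqref{eq:goal} into
\[
b_2b_1\,\Ph(t_2,u)\,q^{t_1+u}\,\Ph(t_1,t_2)=b_2b_1\,q^{u}\,\Ph(t_1,u)\,q^{t_1}.
\]
This holds by \eqref{eq:hexagon} with $(x,y,z)=(t_2,t_1,u)$.

Since $(a^\Psi)^{-1}=\Ph(t_2,t_1)$, the second hexagon axiom is
\[
\Ph(t_2,t_1)\,b_1b_2\,q^{t_2+u}\,\Ph(t_2,t_1)=b_1\,q^{t_1}\,\Ph(t_2,t_1)\,b_2\,q^{t_2}.
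\]
This is \eqref{eq:goal} with the indices $1$ and $2$ exchanged. The proof of \eqref{eq:goal} used only \eqref{eq:swap} and that $(t_1,t_2,u)$ is balanced, and both facts are invariant under this exchange.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
In a Cartier category $t_i$ commutes with $b_i$, so the middle steps of \eqref{eq:move} can be skipped. If instead $[t_1,t_2]=0$, then $a^\Psi=a$ by Lemma \ref{lem:central}. Since associators exist over $\mathbb{Q}$ \cite{DrGal}, Theorem \ref{thm:main} also contains the second deformation result \cite[Theorem 4.12]{ERSW}.
\end{remark}

\subsection{Consequences for infinitesimal $\cR$-matrices}\label{sec:algebra}

Let $(H,\Delta,\varepsilon,\Phi,\cR)$ be a quasitriangular quasi-bialgebra. Call $\chi\in H\ten H$ an \textbf{infinitesimal $\cR$-matrix} if its action on tensor products makes the braided category of left $H$-modules pre-Cartier. This agrees with the definition by equations in \cite[Section 3.2]{ERSW}. The next statement was proved in \cite[Section 4.4]{ERSW} under the additional assumption $\cR\chi=\chi^{\mathrm{op}}\cR$.

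\begin{corollary}
For every infinitesimal $\cR$-matrix $\chi$ and every Drinfeld associator $\Psi$, the elements
\[
\tilde\Phi=\Phi\,\Psi(\hbar\chi_{12},\hbar\,\Phi^{-1}\chi_{23}\Phi),\qquad\qquad\tilde\cR=\cR\,e^{\frac\hbar2\chi}
\]
make $H[[\hbar]]$, with undeformed product, coproduct and counit, a topological quasitriangular quasi-bialgebra.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to left $H$-modules. Then $a^\Psi$ is the action of $\tilde\Phi$, and $\sigma^\Psi$ is the action of $\tilde\cR$ followed by the flip. Take all objects to be the regular module $H$ and evaluate on $1\ten\cdots\ten1$. The $H$-linearity of $a^\Psi$ and $\sigma^\Psi$ gives quasi-coassociativity and quasi-cocommutativity. The triangle, pentagon and hexagons give the remaining axioms for $\tilde\Phi$ and $\tilde\cR$.
\end{proof}

\noindent
Replacing $\chi$ by $2\chi$ gives $\tilde\cR=\cR(1\ten1+\hbar\chi+\mathcal{O}(\hbar^2))$. So the quantization problem of \cite[Question 2.10]{ABSW} always has a solution once the re-associator is allowed to deform.

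\end{document}
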